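# Quantizing triangular dynamical r-matrices by counting degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved that every non-degenerate triangular dynamical r-matrix has a twist quantization, and that the quantizations are classified by $H^2(\mathfrak g,\mathfrak h)[[\hbar]]$. We give an elementary proof of both statements, without Fedosov's construction or formality. We pass to a central extension and treat the central charge as one more dynamical variable. The obstructions to solving the twist equation then become closed forms of negative degree, so they are exact by Cartan's formula.

## 1. Introduction

### The theorem

Let $\mathfrak g$ be a finite-dimensional Lie algebra over $\mathbf k=\mathbb R$ or $\mathbb C$, and let $\mathfrak h$ be an abelian subalgebra with basis $h_1,\dots,h_l$. Let $V\subset\mathfrak h^*$ be a connected open set, with coordinates $\lambda^i=\lambda(h_i)$ and derivatives $\partial_i$. Functions are smooth in the real case and holomorphic in the complex case. We write $\mathcal O$ for the functions on $V$, and $x\wedge y=x\otimes y-y\otimes x$.

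The following definitions are those of Xu [X]. A *triangular dynamical r-matrix* is a function $r:V\to(\wedge^2\mathfrak g)^{\mathfrak h}$ such that
$$\sum_i h_i\wedge\partial_i r+\tfrac12[r,r]=0. \tag{1}$$
View $r(\lambda)$ as a map $\mathfrak g^*\to\mathfrak g$ by contraction with the first factor, and put $\mathfrak g_\lambda=\mathfrak h+r(\lambda)\mathfrak h^\perp$. Then $r$ is *non-degenerate* if $\mathfrak g_\lambda=\mathfrak g$ for all $\lambda$.

Let $\bar U\subset U\mathfrak g$ be the kernel of the counit, and set $C^p=\mathcal O\otimes(\bar U^{\otimes p})^{\mathfrak h}$. For $F=1+\hbar F_1+\cdots\in1+\hbar C^2[[\hbar]]$, define
$$A(F)=(\Delta\otimes1)F\cdot F^{12}(\lambda-\tfrac\hbar2h^{(3)})-(1\otimes\Delta)F\cdot F^{23}(\lambda+\tfrac\hbar2h^{(1)}). \tag{2}$$
The shifts denote Taylor series. For example,
$$F^{12}(\lambda-\tfrac\hbar2h^{(3)})=\exp\Big(-\tfrac\hbar2\sum_i h_i^{(3)}\partial_i\Big)(F\otimes1).$$
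The counit in any factor kills $A(F)$, so $A(F)=\sum_{n\ge1}\hbar^nA_n(F)$ with $A_n(F)\in C^3$.

We call $F$ a *quantization* of $r$ if $A(F)=0$ and $F_1-F_1^{21}=r$. The zero-weight and counit conditions are built into $C^2$. The quantizations *equivalent* to $F$ are
$$F^T=\Delta(T)^{-1}\,F\;T^{(1)}(\lambda-\tfrac\hbar2h^{(2)})\,T^{(2)}(\lambda+\tfrac\hbar2h^{(1)}),\qquad T\in1+\hbar C^1[[\hbar]].$$

Let $\mathcal B=\Omega(V)\otimes C(\mathfrak g,\mathfrak h)$ be the tensor product of the de Rham complex of $V$ and the relative Chevalley–Eilenberg complex.

> **Theorem.** Every non-degenerate triangular dynamical r-matrix has a quantization. The equivalence classes of its quantizations are in bijection with $H^2(\mathcal B)[[\hbar]]$. If $V=\mathfrak h^*$, or more generally if $V$ is convex, this space is $H^2(\mathfrak g,\mathfrak h)[[\hbar]]$.

The last sentence follows from the Künneth formula and the Poincaré lemma. Section 7 deduces Xu's extension of the existence statement to splittable r-matrices. For real $\mathfrak g$ one may also allow complex coefficients in $F$, $T$ and $\mathcal B$, with the same proof.

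### Earlier proofs

For $\mathfrak h=0$, existence is due to Drinfeld [D1]. A Fedosov-type proof of that case, with the classification, is in [ESW].

Xu [X] proved the theorem for $V=\mathfrak h^*$. He constructs a special symplectic connection on $V\times G$ and follows its properties through Fedosov's recursions [F].

The simplest proof I know of is that of Alekseev and Calaque [AC], which also treats general $V$ and nonabelian $\mathfrak h$. For existence, they take an invariant symplectic connection, apply Fedosov's two theorems on the Weyl bundle, prove that the resulting product is strongly invariant, and gauge it into the required form. Their classification also uses the dependence of Fedosov's product on its Weyl curvature, Fedosov's theorem on the Heisenberg equation [F, Theorem 5.5.3], and the invariant Hochschild theory of [BBG].

Calaque [C] treats formal, possibly degenerate r-matrices when $\mathfrak h$ has an invariant complement. He uses an equivariant version of Kontsevich's formality theorem.

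### What is new

The contribution is the proof. It replaces all the Fedosov theory above by one explicit 2-form, (10), and one degree estimate, (13). A single recursion on the coefficients of the twist then produces a representative of every equivalence class. Beyond basic Lie theory and symplectic calculus, we use only three textbook facts, all in Lemma 2: the Poincaré–Birkhoff–Witt theorem, the Koszul resolution, and complete reducibility for $GL_n$. Like Xu, we treat abelian $\mathfrak h$ only.

The idea is as follows. The obstruction at order $\hbar^n$ is a closed 3-form. If $r$ is homogeneous of degree $-1$, this form can be made homogeneous of degree $3-n$. It is therefore exact for $n>3$, while the Jacobi identity and a parity argument handle $n=2,3$. The new step is that one extra dynamical variable makes *every* non-degenerate $r$ homogeneous enough for this argument.

Several ingredients are borrowed:

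- The dictionary in Section 2 is Xu's. We prove the part we need.
- The obstruction calculus in Section 3 is classical; see [NV].
- Cahen and Gutt [CG] used homogeneity to remove obstructions on certain cotangent bundles. De Wilde and Lecomte [DL] did so on exact symplectic manifolds.
- The central extension appears in Drinfeld's argument [D1].
- Section 6 follows the usual pattern for classifying star products [BBG, GR].

## 2. Twists as products

Sections 2 and 3 do not use the connectedness of $V$.

Let $G$ be the simply connected group of $\mathfrak g$, and let $M=V\times G$. Regard elements of $\mathfrak g$ as left-invariant vector fields. Call a tensor field or operator on $M$ *invariant* if it is preserved by left translations and by the fields $h_i$. Then:

- $C^p$ consists of the invariant $p$-differential operators that involve no $\partial_i$ and vanish when an argument is constant;
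- $\mathcal B$ consists of the invariant forms killed by all contractions $\iota_{h_i}$.

Operators may be applied to locally defined functions.

Put $\pi=\sum h_i\wedge\partial_i+r$. Since $[h_i,r]=0$, the left side of (1) is $\frac12[\pi,\pi]$. Thus (1) says that $\{f,g\}=\pi(df,dg)$ is a Poisson bracket. Its Hamiltonian fields are
$$X_f=\{f,\cdot\}=\sum_i(h_if)\,\partial_i-\sum_i(\partial_if)\,h_i+r(\lambda)(df|_{\mathfrak g}). \tag{3}$$
At each point their values project onto $T_\lambda V$, with kernel $\mathfrak g_\lambda$. So $r$ is non-degenerate exactly when $\pi$ is. We assume this until Section 7.

The symplectic form $\omega$, defined by $\iota_{X_f}\omega=df$, is invariant and satisfies
$$\iota_{h_i}\omega=-d\lambda^i. \tag{4}$$
Conversely, every invariant symplectic form satisfying (4) comes from a non-degenerate r-matrix. Indeed, if $\pi$ is its Poisson tensor, then $\pi-\sum h_i\wedge\partial_i$ is invariant and annihilates every $d\lambda^i$.

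For a $p$-form $\gamma$, put
$$\gamma^\sharp(f_1,\dots,f_p)=\gamma(X_{f_1},\dots,X_{f_p}).$$
This identifies forms with multivector fields. Since $X_{\lambda^i}=-h_i$, it identifies $\mathcal B^p$ with $\mathcal O\otimes(\wedge^p\mathfrak g)^{\mathfrak h}\subset C^p$.

For $F\in1+\hbar C^2[[\hbar]]$, define a product, not necessarily associative, by
$$f*_Fg=F\big(\Theta(f\otimes g)\big),\qquad \Theta=\exp\Big(\tfrac\hbar2\sum_i(h_i\otimes\partial_i-\partial_i\otimes h_i)\Big).$$
Its values on functions of $G$ determine $F$, and $1$ is its unit. If $F_1-F_1^{21}=r$, its commutator is $[f,g]_*=\hbar\{f,g\}+O(\hbar^2)$.

**Lemma 1.** *The associator $\mathcal A(f_1,f_2,f_3)=(f_1*f_2)*f_3-f_1*(f_2*f_3)$ of $*=*_F$ is*
$$\mathcal A=A(F)\circ\Theta^{12}\Theta^{13}\Theta^{23}.$$
*Moreover, $f*_{F^T}g=T^{-1}(Tf*_FTg)$.*

*Proof.* The fields $h_i,\partial_j$ all commute. By the Leibniz rule and the zero-weight condition,
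$$h_i(f*_Fg)=h_if*_Fg+f*_Fh_ig,$$
$$\partial_i(f*_Fg)=\partial_if*_Fg+f*_F\partial_ig+f*_{\partial_iF}g.$$
The same rules hold with $F$ replaced by any of its derivatives.

So in $(f_1*f_2)*f_3$, the outer $\Theta$ contributes $\Theta^{13}\Theta^{23}$ and shifts the argument of the inner $F$ by $-\frac\hbar2h^{(3)}$. The outer $F$ contributes $(\Delta\otimes1)F$. This gives the first term of (2). The other bracketing gives the second term in the same way.

Likewise, $T$ commutes with $\mathfrak h$, so moving $\Theta$ past $T\otimes T$ only shifts the arguments of the two factors, by $-\frac\hbar2h^{(2)}$ and $\frac\hbar2h^{(1)}$. Applying $T^{-1}$ to the product contributes $\Delta(T)^{-1}$. ∎

In particular, $\mathcal A$ and $A(F)$ have the same leading term. Also $(F^S)^T=F^{ST}$, and $F^T$ is a quantization of $r$ whenever $F$ is.

## 3. Working order by order

For any bilinear product $*$ and any $p$-linear map $a$, put
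$$\begin{aligned}(b_*a)(f_0,\dots,f_p)={}&f_0*a(f_1,\dots,f_p)+\sum_{i=1}^p(-1)^ia(\dots,f_{i-1}*f_i,\dots)\\&+(-1)^{p+1}a(f_0,\dots,f_{p-1})*f_p.\end{aligned}$$
Let $\operatorname{Alt}$ be the signed sum over all permutations of the arguments, with no factorial. Collecting terms gives
$$\begin{aligned}(\operatorname{Alt}b_*a)(f_0,\dots,f_p)={}&\sum_i(-1)^i\big[f_i,(\operatorname{Alt}a)(\dots\widehat{f_i}\dots)\big]_*\\&+\sum_{i<j}(-1)^{i+j}(\operatorname{Alt}a)\big([f_i,f_j]_*,\dots\widehat{f_i}\dots\widehat{f_j}\dots\big).\end{aligned} \tag{5}$$
No associativity is needed here.

Suppose that $[f,g]_*=\hbar\{f,g\}+O(\hbar^2)$. Compare (5) with the usual formula for $d\gamma$, using $[X_f,X_g]=X_{\{f,g\}}$. We obtain
$$\operatorname{Alt}a=\gamma^\sharp+O(\hbar)\quad\Longrightarrow\quad\operatorname{Alt}b_*a=\hbar\,(d\gamma)^\sharp+O(\hbar^2). \tag{6}$$

Write $b$ for $b_*$ when $*$ is the pointwise product, and call $a$ a *cocycle* if $ba=0$. By (5), $\operatorname{Alt}\circ\, b=0$. On $C^p$ we have $b=\sum_i(-1)^i\bar\Delta_i$, where $\bar\Delta_i$ applies $x\mapsto\Delta x-x\otimes1-1\otimes x$ to the $i$th factor. In particular, $b\gamma^\sharp=0$ for $\gamma\in\mathcal B^p$.

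The next lemma is the standard computation of the cohomology of $b$; compare [D2, §2].

**Lemma 2.** *For each cocycle $a\in C^p$, there is a unique form $\langle a\rangle\in\mathcal B^p$ with $\operatorname{Alt}a=\langle a\rangle^\sharp$. Moreover,*
$$a=b(\kappa a)+\tfrac1{p!}\langle a\rangle^\sharp,$$
*where $\kappa a\in C^{p-1}$ is obtained by applying a fixed linear map to the values of $a$. For $p=1$, this reads $a=\langle a\rangle^\sharp$.*

*Proof.* Symmetrization $S\mathfrak g\to U\mathfrak g$ is an isomorphism of coalgebras and of $\mathfrak g$-modules. It identifies $(\bar U^{\otimes\bullet},b)$ with the graded dual of the normalized bar complex of the polynomial algebra $S\mathfrak g^*$. By the Koszul resolution, the $p$th cohomology lies in polynomial degree $p$.

In that degree the cocycles are $\mathfrak g^{\otimes p}$, and the coboundaries are spanned by the tensors symmetric in two adjacent places. Hence every cocycle $a$ is a coboundary plus an element of $\wedge^p\mathfrak g$. That element is $\frac1{p!}\operatorname{Alt}a$, since $\operatorname{Alt}\circ\,b=0$.

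In each polynomial degree, $b$ is a map of finite-dimensional polynomial $GL(\mathfrak g)$-modules. These are completely reducible, so $b$ has a $GL(\mathfrak g)$-equivariant right inverse on its image. This right inverse commutes with $\operatorname{ad}\mathfrak h\subset\mathfrak{gl}(\mathfrak g)$, and so preserves zero weight. Apply it to $a-\frac1{p!}\operatorname{Alt}a$ to define $\kappa a$. ∎

**Lemma 3.** *Let $F,F'\in1+\hbar C^2[[\hbar]]$, with $\operatorname{Alt}F_1=r$, and let $n\ge1$.*

*(a) If $A(F)=O(\hbar^n)$, then $A_n(F)$ is a cocycle and the form $\langle A_n(F)\rangle$ is closed. This form is zero if $n=2$.*

*(b) If $F'=F+\hbar^nu+O(\hbar^{n+1})$, then*
$$A(F')=A(F)-\hbar^n\,bu+O(\hbar^{n+1}).$$
*If moreover $n\geq2$ and both $A(F)$ and $A(F')$ are $O(\hbar^{n+1})$, then $bu=0$ and*
$$\langle A_{n+1}(F')\rangle=\langle A_{n+1}(F)\rangle-d\langle u\rangle.$$

*(c) If $F$ is a quantization and $T=1+\hbar^n\tau+O(\hbar^{n+1})$, then*
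$$F^T=F+\hbar^n\,b\tau+O(\hbar^{n+1}).$$
*If $\tau=\eta^\sharp$ with $\eta\in\mathcal B^1$, then $F^T=F+\hbar^{n+1}u+O(\hbar^{n+2})$, where $u$ is a cocycle with $\langle u\rangle=d\eta$.*

*Proof.* (a) Every bilinear product satisfies $b_*\mathcal A=0$: each of the five bracketings of four factors occurs twice, with opposite signs. The leading term gives $bA_n(F)=0$. Applying (6) to $\hbar^{-n}\mathcal A$ gives $d\langle A_n(F)\rangle=0$. Finally,
$$\operatorname{Alt}\mathcal A(f_1,f_2,f_3)=\sum_{\rm cyclic}[[f_1,f_2]_*,f_3]_*,$$
which is $O(\hbar^3)$ by the Jacobi identity.

(b) Write $*_{F'}=*_F+\hbar^na$, so that $a=u+O(\hbar)$. The associator changes by $-\hbar^nb_*a+O(\hbar^{2n})$. This proves the first claim. For the second, note that $2n\ge n+2$ and apply (6) to $a$.

(c) The first claim follows by expanding $T^{-1}(Tf*Tg)$. For the second, $b\tau=0$, so $F^T$ has the stated form, and $bu=0$ by (b). Now
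$$T^{-1}[Tf,Tg]_*-[f,g]_*=\hbar^{n+1}\big(\{\tau f,g\}+\{f,\tau g\}-\tau\{f,g\}\big)+O(\hbar^{n+2}).$$
The coefficient of $\hbar^{n+1}$ is $(\operatorname{Alt}u)(f,g)$ on the left and $(d\eta)^\sharp(f,g)$ on the right. ∎

## 4. One more dynamical variable

### The construction

Translate $V$ so that $0\in V$. Let $\sigma_\lambda\in\wedge^2\mathfrak g^*$ be the restriction of $\omega$ to the fibre $\{\lambda\}\times G$. It is closed, and $\iota_{h_i}\sigma_\lambda=0$ by (4). Write $d_{\mathfrak g}$ for the differential along the fibres.

There is a function $\alpha:V\to(\mathfrak g^*)^{\mathfrak h}$ such that
$$d_{\mathfrak g}\alpha(\lambda)=\sigma_\lambda-\sigma_0,\qquad\alpha(\lambda)|_{\mathfrak h}=\lambda. \tag{7}$$
To see this, let $\xi_i(\lambda)\in(\mathfrak g^*)^{\mathfrak h}$ be the restriction of $\iota_{\partial_i}\omega$ to the fibre. Cartan's formula gives $\partial_i\sigma_\lambda=d_{\mathfrak g}\xi_i$, and (4) gives $\xi_i(h_j)=\delta_{ij}$. Integrating $\sum\xi_i\,d\lambda^i$ along any path from $0$ to $\lambda$ therefore solves (7) at the point $\lambda$. The left sides of (7) are a fixed linear map applied to $\alpha(\lambda)$. A linear right inverse on its image gives a solution that is smooth, or holomorphic, on all of $V$.

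Form the central extension
$$\hat{\mathfrak g}=\mathfrak g\oplus\mathbf k\,h_0,\qquad[x,y]_{\hat{\mathfrak g}}=[x,y]-\sigma_0(x,y)\,h_0. \tag{8}$$
The subalgebra $\hat{\mathfrak h}=\mathfrak h\oplus\mathbf k\,h_0$ is abelian. Let $\hat G$ be the simply connected group of $\hat{\mathfrak g}$. The left-invariant 1-form $\theta$ with $\theta(h_0)=1$ and $\theta|_{\mathfrak g}=0$ satisfies $d\theta=\sigma_0$.

Identify $\hat V=V\times\mathbf k^\times$, whose points we write as $(\lambda,t)$, with an open cone in $\hat{\mathfrak h}^*$ by
$$\hat\lambda^0=t,\qquad\hat\lambda^i=t\lambda^i\quad(1\le i\le l). \tag{9}$$
Put $\hat\partial_j=\partial/\partial\hat\lambda^j$ and $\hat M=\hat V\times\hat G$. We pull back functions and forms along the natural map $\hat M\to M$ without changing notation.

The 1-form $\vartheta=\theta+\alpha$ on $\hat M$ is invariant. It satisfies $\vartheta(h_0)=1$ and $\vartheta(h_i)=\lambda^i$ for $i\geq 1$. Define
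$$\boxed{\ \hat\omega=\omega+d\big((t-1)\,\vartheta\big).\ } \tag{10}$$
This form is closed and invariant. By (4) and Cartan's formula,
$$\iota_{h_j}\hat\omega=-d\hat\lambda^j\qquad(0\le j\le l).$$
By (7), its restriction to the fibre over $(\lambda,t)$ is $t\sigma_\lambda$.

Let $(e_a)$ be a basis of a complement of $\mathfrak h$ in $\mathfrak g$, and put $S_\lambda=(\sigma_\lambda(e_a,e_{a'}))$. In the frame $(h_j;\,e_a;\,t\hat\partial_j)$, the matrix of $\hat\omega$ is
$$\begin{pmatrix}0&0&-t\mathbf 1\\0&tS_\lambda&*\\t\mathbf 1&*&*\end{pmatrix},\qquad\text{with determinant }\ t^{\dim\hat M}\det S_\lambda. \tag{11}$$
The corresponding block form for $\omega$ shows that $\det S_\lambda\ne0$. So $\hat\omega$ is symplectic. By Section 2, its Poisson tensor is
$$\hat\pi=\sum_{j=0}^l h_j\wedge\hat\partial_j+\hat r,$$
where $\hat r$ is a non-degenerate triangular dynamical r-matrix for $(\hat{\mathfrak g},\hat{\mathfrak h},\hat V)$. Sections 2 and 3 apply to $\hat r$. We denote its complexes by $\hat C$ and $\hat{\mathcal B}$.

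### Returning to $r$

Let $\rho$ be the operation of setting $t=1$ and $h_0=0$. It respects products and coproducts. It also respects shifts, because $\hat\partial_i=t^{-1}\partial_i$ for $i\ge1$, while $\hat\partial_0$ occurs in a shift only together with $h_0$. Hence
$$A(\rho\hat F)=\rho A(\hat F).$$
We also have
$$\rho(\hat r)=r,\qquad\rho(\beta^\sharp)=\beta^\sharp\quad(\beta\in\mathcal B^2), \tag{12}$$
where $\sharp$ is taken on $\hat M$ on the left and on $M$ on the right.

Indeed, a function $f$ pulled back from $M$ satisfies $\{f,t\}=h_0f=0$. Its Hamiltonian field on $\hat M$ is thus tangent to the hypersurface $t=1$. On that hypersurface $\hat\omega$ restricts to the pullback of $\omega$, so the field projects to $X_f$. Evaluating both sides of each identity in (12) on two functions of $G$ now proves it.

### Degrees

Let $Z=t\,\partial/\partial t=\sum_j\hat\lambda^j\hat\partial_j$ be the Euler field. Say that a tensor field on $\hat M$, or a vector-valued function on $\hat V$, has *weight* $w$ if the Lie derivative $L_Z$ multiplies it by $w$. Write $\deg a\le m$ if $a$ is a finite, possibly empty, sum of terms of integer weights at most $m$. Vector fields in $\hat{\mathfrak g}$ have weight $0$, and so do forms pulled back from $M$. Each $\hat\partial_j$ has weight $-1$.

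**Lemma 4.** *(a) We have $\deg\hat r\le-1$. On $p$-forms, $\sharp$ lowers a degree bound by $p$, and its inverse raises a degree bound by $p$.*

*(b) Every closed $\gamma\in\hat{\mathcal B}^p$ with $\deg\gamma\le-1$ has a canonical primitive $I\gamma\in\hat{\mathcal B}^{p-1}$ with $\deg I\gamma\le-1$.*

*Proof.* (a) By (10), $\deg\hat\omega\le1$. The frame in (11) has weight $0$, and the determinant is nowhere zero and has weight $\dim\hat M$. Cramer's rule therefore gives $\deg\hat\pi\le-1$, and hence $\deg\hat r\le-1$. The map $\sharp$ contracts with $p$ copies of $\hat\pi$, and its inverse contracts with $p$ copies of $\hat\omega$.

(b) The operator $L_Z$ preserves $\hat{\mathcal B}$ and commutes with $d$. So the weight components $\gamma_w$ are closed and lie in $\hat{\mathcal B}$. Cartan's formula gives $w\gamma_w=d\iota_Z\gamma_w$. Since $\iota_Z$ also preserves $\hat{\mathcal B}$, we may take $I\gamma=\sum_{w<0}w^{-1}\iota_Z\gamma_w$. ∎

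## 5. Existence

**Proposition 5.** *For every sequence $\beta=(\beta_1,\beta_2,\dots)$ of closed forms in $\mathcal B^2$, there is a quantization $F^\beta$ of $r$ such that $F_1^\beta=r/2$ and, for each $n\ge1$,*
$$F^\beta_{n+1}-\tfrac12\beta_n^\sharp\quad\text{depends only on }\beta_1,\dots,\beta_{n-1}.$$

*Proof.* We construct such a series for $\hat r$, using the pullbacks of the $\beta_n$. By (12), applying $\rho$ then proves the proposition.

**The estimate.** Let $R=1+\frac\hbar2\hat r+\sum_{j\ge2}\hbar^jR_j$ with $R_j\in\hat C^2$, and let $e\ge0$. We claim that
$$\deg R_j\le\min(-2,\,e-j)\ \text{ for all }j\ge2\quad\Longrightarrow\quad\deg A_N(R)\le\max(-4,\,e-N). \tag{13}$$
By (2), each term of $A_N(R)$ is bilinear, with constant coefficients, in some $R_i$ and an $s$th derivative of some $R_j$, where $i+j+s=N$. If $i,j\ge2$, the term has degree at most $-4$. Otherwise, the bounds $\deg R_0\le0$ and $\deg R_1\le-1$ show that it has degree at most $e-i-j-s=e-N$. This proves (13).

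**The induction.** For $n\geq1$, we construct $P=1+\frac\hbar2\hat r+\hbar^2P_2+\dots+\hbar^nP_n$ such that
$$A(P)=O(\hbar^{n+1}),\qquad\langle A_{n+1}(P)\rangle=0,\qquad\deg P_j\le-2\quad(2\le j\le n). \tag{14}$$
For $n=1$ this follows from $A_1(P)=-\frac12b\hat r=0$ and Lemma 3(a).

Given $P$, put $u=\kappa A_{n+1}(P)$ and $Q=P+\hbar^{n+1}u$. By Lemma 2, $bu=A_{n+1}(P)$. By Lemma 3, $A(Q)=O(\hbar^{n+2})$, and
$$\gamma=\langle A_{n+2}(Q)\rangle$$
is a closed 3-form. We show that $\deg u\le-2$ and $\deg\gamma\le-1$, after symmetrizing $u$ if $n=1$.

*Case $n\ge2$.* Apply (13) to $P$ with $e=n-2$. It gives $\deg u\le-3=e-(n+1)$. So (13) applies to $Q$ with the same $e$, and gives $\deg A_{n+2}(Q)\le-4$. By Lemma 4(a), $\deg\gamma\le-1$.

*Case $n=1$.* Apply (13) to $P$ with $e=0$ to get $\deg u\le-2$. For any series $R$, put $\tilde R(\hbar)=R^{21}(-\hbar)$. Reversing the three factors in (2) shows that
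$$A_N(\tilde R)=(-1)^{N+1}A_N(R)^{321}.$$
Since $\tilde P=P$, the series $\tilde Q=P+\hbar^2u^{21}$ also has $A_2=0$. Thus $b(u^{21})=bu$, and we may replace $u$ by $\frac12(u+u^{21})$. Then $\tilde Q=Q$, so $A_3(Q)$ is fixed by the transposition $(13)$. Its alternation vanishes, and $\gamma=0$.

In both cases, set
$$P_{n+1}=u+\tfrac12(I\gamma+\beta_n)^\sharp,\qquad P'=P+\hbar^{n+1}P_{n+1}.$$
Since $\beta_n$ has weight $0$, Lemma 4 gives $\deg P_{n+1}\le-2$. Lemma 3(b), applied to $Q$ and $P'$, gives $A(P')=O(\hbar^{n+2})$ and
$$\langle A_{n+2}(P')\rangle=\gamma-d(I\gamma+\beta_n)=0.$$
So $P'$ satisfies (14) with $n+1$ in place of $n$.

The resulting series is a quantization of $\hat r$. Both $u$ and $\gamma$ are determined by $P$, hence by $\beta_1,\dots,\beta_{n-1}$. This gives the stated dependence on $\beta$. ∎

Taking $\beta=0$ proves the existence statement of the Theorem.

## 6. Classification

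Choose a space $\mathcal H\subset\mathcal B^2$ of closed forms that maps isomorphically onto $H^2(\mathcal B)$. We show that every quantization of $r$ is equivalent to $F^\beta$ for exactly one sequence $\beta$ in $\mathcal H$. The required bijection then sends the class of $F^\beta$ to $\sum_{n\geq1}\hbar^{n-1}[\beta_n]$.

**Every quantization occurs.** Let $E$ be a quantization. Since $A_1(E)=-bE_1$, the element $u=E_1-r/2$ is a cocycle, and $\langle u\rangle=0$. By Lemmas 2 and 3(c), transforming $E$ by $1-\hbar\kappa u$ makes $E_1=r/2$.

Suppose now that $n\geq 1$ and that $\beta_1,\dots,\beta_{n-1}$ have been chosen so that
$$E=F^\beta+\hbar^{n+1}u+O(\hbar^{n+2}).$$
By Lemma 3(b), $u$ is a cocycle and $\langle u\rangle$ is closed. We remove $u$ in three steps.

1. By Proposition 5, adding a form to $\beta_n$ subtracts that form from $\langle u\rangle$. Choose $\beta_n\in\mathcal H$ so that $\langle u\rangle=d\eta$ for some $\eta\in\mathcal B^1$.
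2. Transform $E$ by $1-\hbar^n\eta^\sharp$. By Lemma 3(c), this leaves the lower coefficients unchanged, and the new $u$ has $\langle u\rangle=0$.
3. Now $u=b\kappa u$. Transform $E$ by $1-\hbar^{n+1}\kappa u$, which gives $E=F^\beta+O(\hbar^{n+2})$.

The transformations used at stage $n$ are $1+O(\hbar^n)$. Their product therefore converges $\hbar$-adically, and it carries the original $E$ to $F^\beta$.

**Lifting closed 1-forms.** For uniqueness we need the following fact. If $F$ is a quantization and $\eta\in\mathcal B^1$ is closed, then $*_F$ has a derivation $D\in C^1[[\hbar]]$ with $D=\eta^\sharp+O(\hbar)$.

To prove it, write $\eta=d\varphi$ locally and set
$$Df=\hbar^{-1}[f,\varphi]_*.$$
Constants are central, so these local derivations agree on overlaps. The resulting $D$ is invariant because $\eta$ and $*_F$ are. It kills constants, and its leading term is $\{f,\varphi\}=\eta^\sharp(f)$. Finally, in $\Theta$ every $\partial_i$ acting on $f$ is accompanied by an $h_i$ acting on $\varphi$, and $h_i\varphi=\eta(h_i)=0$. So $D$ involves no $\partial_i$, and $D\in C^1[[\hbar]]$.

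**No class occurs twice.** Suppose that $F^{\beta'}=(F^\beta)^T$ for distinct sequences $\beta,\beta'$ in $\mathcal H$. Let $n$ be the first index at which they differ. By Proposition 5,
$$F^{\beta'}=F^\beta+\tfrac12\hbar^{n+1}(\beta_n'-\beta_n)^\sharp+O(\hbar^{n+2}). \tag{15}$$
Take the largest $m\in\{1,\dots,n\}$ for which $T$ can be chosen of the form $1+\hbar^m\tau+O(\hbar^{m+1})$, where $\tau=0$ is allowed.

By (15) and Lemma 3(c), $b\tau=0$. So $\tau=\eta^\sharp$ for some $\eta\in\mathcal B^1$, by Lemma 2. The second part of Lemma 3(c) now gives
$$d\eta=\begin{cases}0&\text{if }m<n,\\ \beta_n'-\beta_n&\text{if }m=n.\end{cases}$$

The case $m=n$ is impossible, because $\mathcal H$ contains no nonzero exact form. If $m<n$, lift $\eta$ to a derivation $D$ of $*_{F^\beta}$. The automorphism $S=\exp(-\hbar^mD)$ satisfies $(F^\beta)^S=F^\beta$ by Lemma 1. Then $ST=1+O(\hbar^{m+1})$ also carries $F^\beta$ to $F^{\beta'}$, contradicting the choice of $m$.

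This completes the proof of the Theorem. ∎

## 7. Splittable r-matrices

Xu calls a triangular dynamical r-matrix *splittable* if, for each $\lambda$, every element of $\mathfrak h^*$ extends to some $\xi\in\mathfrak g^*$ with $r(\lambda)\xi\in\mathfrak h$.

**Corollary** (Xu). *Every splittable triangular dynamical r-matrix has a quantization.*

*Proof.* By (3), splittability implies that the Hamiltonian fields span $\mathcal D=TV\oplus\mathfrak g_\lambda$. The rank of $\mathcal D$ depends only on $\lambda$. It is constant along symplectic leaves, and these project onto open subsets of $V$. Since $V$ is connected, the rank is constant, so $\mathcal D$ is an involutive subbundle.

If $x(\lambda)$ is a local section of $\mathfrak g_\lambda$, involutivity gives $\partial_ix=[\partial_i,x]\in\mathfrak g_\lambda$. Hence $\mathfrak g_\lambda$ is a fixed subspace $\mathfrak g'$. By involutivity again, $\mathfrak g'$ is a subalgebra.

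Since $\pi\in\wedge^2\mathcal D$, the function $r$ takes values in $\wedge^2\mathfrak g'$. It is non-degenerate for $(\mathfrak g',\mathfrak h)$ by the definition of $\mathfrak g_\lambda$. Apply the Theorem to $\mathfrak g'$ and use the inclusion $U\mathfrak g'\subset U\mathfrak g$. ∎
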